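\documentclass[a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Koz}{\mathsf{Koz}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\at}{\mathsf{at}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\halt}{\mathsf{stop}}
\newcommand{\sgn}{\mathsf{sign}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sys}{\mathcal{S}}

\begin{document}

\title{The Proof Complexity of Kozen's Axiomatization of the $\mu$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how large proofs in Kozen's axiomatization of the modal $\mu$-calculus must be, up to a polynomial in the topmost exponent. Every valid formula of length $n$ has a proof of size $2^{O(n^3\log n)}$, where size counts the Fischer-Ladner closure of all lines, and a proof with $2^{2^{O(n^4\log n)}}$ symbols. Conversely, there are valid alternation-free formulas all of whose proofs have size $2^{n^{\Omega(1)}}$ and contain $2^{2^{n^{\Omega(1)}}}$ symbols. These lower bounds are unconditional. For the upper bounds we read the satisfiability game of a formula as a formula, and merge its runs using lists ordered by age, as in permutation games for the weakly aconjunctive fragment. For the lower bounds we construct a modal algebra that falsifies a valid formula although all short formulas have their fixpoints in it.
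\end{abstract}

\section{Introduction}

Validity in the modal $\mu$-calculus has two classical kinds of certificates. The first is a winning strategy for the refuter in a \emph{satisfiability game}~\cite{NW,FL}; it has exponential size and can be found in exponential time~\cite{EJ99}. The second is a proof in \emph{Kozen's axiomatization}~\cite{Kozen83}, which adds one fixpoint axiom and one induction rule to modal logic. A strategy relies on a global condition on infinite plays. A proof is checked line by line, and must name an invariant for every induction.

Kozen showed how to turn refutations into proofs for \emph{aconjunctive} formulas, in which the obligation to fulfil a least fixpoint never splits. Hausmann, Schr\"oder and Deifel~\cite{HSD} use this absence of splitting to simplify satisfiability games for the weakly aconjunctive fragment: a list of obligations ordered by age replaces the Safra tree. For the full calculus, completeness is a theorem of Walukiewicz~\cite{Wal}. His argument applies an exponential normal form construction at each fixpoint operator, to the output of the previous ones, and so suggests only a tower of exponentials as a bound on proofs.

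We determine the actual cost. There are two standard ways to measure it. The \emph{length} of a proof is its number of symbols. Its \emph{size} is the cardinality of the Fischer-Ladner closure of its lines, which corresponds to storing formulas as graphs~\cite{KMV}. For valid formulas of length $n$, we show that in the worst case
\[
\text{the least size is } 2^{n^{\Theta(1)}}
\qquad\text{and}\qquad
\text{the least length is } 2^{2^{n^{\Theta(1)}}}
\]
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). With sharing, explicit induction therefore stays within the exponential bound of the decision procedure. Without sharing it costs one more exponential, however the invariants and intermediate lemmas are chosen.

The upper bounds do not use Walukiewicz' theorem, and give a short proof of it that also covers unguarded formulas. We first translate cyclic arguments whose obligations never split into proofs, with polynomial overhead. We then bind the variables of the input formula one at a time. Each step is such a cyclic argument, about a list of at most $n$ runs of a satisfiability game. All these games are built directly from the input, so exponentials do not accumulate.

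Section~\ref{sec:prelim} fixes the proof system, and Section~\ref{sec:slots} treats cyclic arguments without splitting. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

\medskip\noindent\textbf{\sffamily Related Work}\quad
Walukiewicz' proof has been reworked in terms of automata~\cite{ESV}, ill-founded proofs~\cite{ALM} and tableaux~\cite{Tamura}, and Doumane~\cite{Doumane} gives a constructive proof for linear time. A direct translation of tableaux into Kozen's system was proposed by Afshari and Leigh~\cite{AL}, but Kloibhofer~\cite{Kloibhofer} showed that its intermediate calculus is incomplete. We know of no established elementary upper bound for the full calculus, and of no superexponential lower bound. For basic modal logic, Hrube\v{s}~\cite{Hrubes} proves exponential lower bounds by monotone interpolation. That method fails in the presence of the substitution rule~\cite{Jerabek}, which we allow.

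Several ingredients are borrowed. Strengthening a least fixpoint by its negated context is due to Kozen~\cite{Kozen83}. The plan of deriving a normal form inductively, using the normal form itself as the invariant for a least fixpoint, is due to Walukiewicz. Lists of runs ordered by age come from the determinization of limit-deterministic automata~\cite{EKRS,HSD}. The lower bound uses finite/cofinite algebras, familiar from modal incompleteness~\cite{BRV}, a descent in the style of Karchmer and Wigderson~\cite{KW}, and a separator argument of the kind used for regular expressions~\cite{McN,GH}.

\section{Proofs and Systems of Equations}\label{sec:prelim}

\subsection{Kozen's Axiomatization}

Over infinite sets of variables $X$ and actions $a$, formulas are given by
\[
\psi::=\bot\mid\top\mid X\mid\neg X\mid\psi\wedge\psi\mid\psi\vee\psi\mid\dia a\psi\mid[a]\psi\mid\mu X.\psi\mid\nu X.\psi ,
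\]
where bound variables are \emph{positive}, i.e.\ do not occur negated. Free variables serve as propositions, and formulas have their usual semantics in Kripke structures. We identify formulas up to renaming of bound variables, and substitution avoids capture. We write $\neg\psi$ for the negation of $\psi$ obtained by De Morgan duality, and $\psi\to\chi$ for $\neg\psi\vee\chi$.

The system $\Koz$ consists of a finite complete set of propositional axiom schemes, the scheme $[a](\psi\to\chi)\to([a]\psi\to[a]\chi)$, modus ponens, necessitation, uniform substitution (Sub), and
\[
\text{(Fix)}\quad \psi[\mu X.\psi/X]\to\mu X.\psi
\qquad\qquad
\text{(Ind)}\quad\frac{\psi[\chi/X]\to\chi}{(\mu X.\psi)\to\chi}.
\]
The duals for $\nu$ follow by contraposition. We write $\psi\le\chi$ if $\psi\to\chi$ has been derived and $\psi\equiv\chi$ if both implications have, and use this notation componentwise for tuples. To \emph{refute} $\psi$ is to derive $\neg\psi$.

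\begin{definition}[Length and size]
The \emph{length} and \emph{depth} of a formula are the number of nodes and the height of its syntax tree. The \emph{closure} of a set of formulas is its least superset closed under immediate subformulas of Boolean and modal formulas and under \emph{unfolding} $\eta X.\psi$ to $\psi[\eta X.\psi/X]$, for $\eta\in\{\mu,\nu\}$. The \emph{size} of a set is the cardinality of its closure. The length of a proof is the total length of its lines, and its size is the size of the set of its lines.
\end{definition}

\noindent In particular, size bounds the number of distinct lines. Substituting members of a set $\Psi$ closed under negation into a formula $\chi$ adds at most the size of $\chi$ to the size of $\Psi$.

We use the following standard results. Satisfiable formulas have finite models~\cite{Kozen88}. Truth is characterized by the evaluation game, and parity games are positionally determined~\cite{EJ91}. A B\"uchi automaton with $N$ states has an equivalent deterministic parity automaton with $2^{O(N\log N)}$ states and $O(N)$ priorities~\cite{Safra,Piterman}. We put priorities on transitions; a run is accepting if the highest priority seen infinitely often is even.

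\subsection{Systems of Equations}

\begin{definition}[Systems]
A \emph{system} consists of a finite set $D$ of states, priorities $0,\dots,k$ with \emph{types} $\eta_p\in\{\mu,\nu\}$, and a tuple $F=(F(y))_{y\in D}$ of fixpoint-free formulas that are positive in designated tuples of variables $U^p=(U^p(y))_{y\in D}$, $0\le p\le k$. All other variables are \emph{parameters}. The \emph{weight} of the system is $(k+1)|D|$ plus the total length of $F$. Its \emph{templates} are the tuples
\[
G^{-1}=F,\qquad G^p=\eta_pU^p.\,G^{p-1}\quad(0\le p\le k),
\]
and its \emph{solution} is $Y=G^k$.
\end{definition}

\noindent The simultaneous fixpoints in this definition abbreviate tuples of ordinary formulas. There are two well-known ways to expand them~\cite{AN}, of which one is good for size and the other for length. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:bekic}
For a system of weight $s$, the templates can be chosen so that $U^0,\dots,U^p$ are not free in $G^p$ and all substitution instances of the following are derivable:
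\begin{description}
\item[(M)] $G^p[\alpha]\le G^p[\beta]$, for tuples $\alpha\le\beta$ substituted for variables positive in $F$;
\item[(F)] $G^p\equiv G^{p-1}[G^p/U^p]$;
\item[(I)] if $\eta_p=\mu$ and $G^{p-1}[I/U^p]\le I$, then $G^p\le I$; dually for $\nu$.
\end{description}
This can be done in either of two ways.
\begin{enumerate}
\item[(a)] Templates have size $s^{O(1)}$. Each use of a rule takes $s^{O(1)}$ lines, each obtained by substituting the formulas involved into a formula of size $s^{O(1)}$.
\item[(b)] Templates have depth $s^{O(k+1)}$. Each use of a rule takes $2^{s^{O(k+1)}}$ lines, each obtained by substituting the formulas involved into a formula of depth $s^{O(k+1)}$.
\end{enumerate}
\end{lemma}

\noindent For a sequence $Z=(Z^0,\dots,Z^k)$ of tuples, $G^p[Z]$ denotes the result of substituting $Z^i$ for $U^i$ for all $i$. It depends only on $Z^{p+1},\dots,Z^k$. By (F), (M) and downward induction on $p$,
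\begin{equation}\label{eq:unfold}
\text{if $Z^i=G^h[Z]$ for all $i\le h$, then $G^p[Z]\equiv G^h[Z]$ for $-1\le p\le h$.}
\end{equation}
The \emph{dual} of a system has the opposite types and the templates $\neg G^p[\neg U]$, so its solution is $\neg Y$.

\section{Translating Cyclic Arguments without Splitting}\label{sec:slots}

We consider cyclic refutations of conjunctions in which every conjunct lives in its own slot. Along an edge, a slot either continues its obligation or is reset to a new one.

\begin{definition}[Slot graphs]
Fix finitely many \emph{slots} $t$. Each has a system, possibly with formulas substituted for its parameters, with highest priority $k_t$, templates $G_t^p$, right-hand sides $F_t$ and solution $Y_t$. A \emph{slot graph} is a finite directed multigraph $(V,E)$ with the following labels. A vertex $v$ carries a \emph{side formula} $\gamma_v$ and a state $v(t)$ for some of the slots, which are then \emph{occupied}. An edge $e$ carries a mark $e(t)$ for each slot occupied at its target; the mark is a priority or the symbol $*$ (\emph{reset}).

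An \emph{approximation} $Z$ consists of tuples $Z^p_t\le Y_t$ for all slots $t$ and priorities $p$. Put $Z^*_t=Y_t$. For a vertex $v$ and an edge $e$ with target $w$, put
\[
Z(v)=\gamma_v\wedge\bigwedge_t F_t[Z_t](v(t)),\qquad
Z(e)=\gamma_w\wedge\bigwedge_t Z_t^{e(t)}(w(t)),
\]
where $t$ ranges over occupied slots. The graph is
\begin{itemize}
\item \emph{locally sound} if, for all $Z$ and $v$, we can refute $Z(v)$ once $Z(e)$ has been refuted for all edges $e$ leaving $v$;
\item \emph{progressive} if on every infinite path some slot is eventually always occupied and never reset, and the highest priority that it sees infinitely often has type $\mu$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:slots}
In a locally sound and progressive slot graph, $\gamma_v\wedge\bigwedge_tY_t(v(t))$ can be refuted for every vertex $v$. The number of propositional steps and of uses of (M), (F), (I) and local soundness is polynomial in $|V|$, $|E|$ and the total weight of the systems. The approximations used are generated in $O(|E|)$ rounds, each of which substitutes earlier formulas into a template or into Boolean formulas of polynomial length.
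\end{lemma}

\begin{proof}
A \emph{stage} is an approximation $Z$ with thresholds $-1\le h_t\le k_t$ such that $Z_t^p=W_t$ for all $p\le h_t$, where $W_t=G_t^{h_t}[Z_t]$. By~\eqref{eq:unfold},
\[
Z(v)\equiv\gamma_v\wedge\textstyle\bigwedge_tW_t(v(t)).
\]
An edge $e$ is \emph{open} if each of its marks satisfies $e(t)\le h_t$, or $e(t)=*$ and $h_t=k_t$. In both cases $Z_t^{e(t)}=W_t$, so $Z(e)\equiv Z(w)$ for the target $w$ of an open edge. We prove the following by induction on $|E'|$, for all stages.

\smallskip
\emph{Claim.} Let $(V',E')$ be a subgraph all of whose edges are open. If $Z(e)$ has been refuted for every edge $e\notin E'$ with source in $V'$, then $Z(v)$ can be refuted for all $v\in V'$.

\smallskip
The lemma is the case of the whole graph and $h_t=k_t$. To prove the claim, treat the strongly connected components $(C,E_C)$ of $(V',E')$ in reverse topological order. When we reach $C$, the formula $Z(e)$ has been refuted for all edges $e\notin E_C$ with source in $C$. If $E_C=\emptyset$, local soundness applies.

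Otherwise, apply progressiveness to a path in $E_C$ that takes every edge of $E_C$ infinitely often. We obtain a slot $t$ that is occupied throughout $C$ and never reset on $E_C$, and whose highest priority $p$ on $E_C$ has type $\mu$. Since the edges are open, $p\le h_t$. Define contexts and an invariant by
\[
K_v=\gamma_v\wedge\bigwedge_{t'\ne t}W_{t'}(v(t')),\qquad
I(y)=W_t(y)\wedge\bigwedge_{v\in C,\ v(t)=y}\neg K_v .
\]
Define a new stage $\hat Z$ by changing only slot $t$: its threshold becomes $p-1$, we put $\hat Z_t^p=I$, and the tuples above $p$ are kept. Since $I\le W_t=Z_t^p$, (M) and~\eqref{eq:unfold} give
\[
\hat W_t=G_t^{p-1}[\hat Z_t]\le G_t^{p-1}[Z_t]\equiv W_t .
\]
So $\hat Z\le Z$, and edges refuted for $Z$ are refuted for $\hat Z$. If $e\in E_C$ has $e(t)=p$ and target $w$, then $\hat Z(e)$ is the conjunction of $K_w$ and $I(w(t))$, which is propositionally refutable. There is at least one such edge, and all other edges of $E_C$ are open for $\hat Z$.

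The induction hypothesis now refutes $K_v\wedge\hat W_t(v(t))$ for all $v\in C$. Hence $\hat W_t\le I$, and (I) gives $W_t\equiv G_t^p[Z_t]\le I$. This refutes $K_v\wedge W_t(v(t))$, and thus $Z(v)$, for all $v\in C$.

Each new stage removes an edge that no other stage removes. So there are at most $|E|$ new stages, each needing two rounds and polynomially many steps.\qed
\end{proof}

\section{Proofs from Satisfiability Games}\label{sec:upper}

\subsection{Satisfiability Games as Formulas}

Fix a formula $\phi$ of length $n$, and let $A$ be its set of actions. Name its bound variables $X_1,\dots,X_m$, distinct from each other and from the free variables, so that inner binders have smaller indices than the binders enclosing them. Let $\theta_j$ be the subformula that binds $X_j$. Let $f_j$ be the body of $\theta_j$ with every maximal fixpoint subformula $\theta_i$ replaced by $X_i$, and obtain $f_0$ from $\phi$ in the same way. The set $\Phi$ of subformulas of $f_0,\dots,f_m$ has at most $n$ elements.

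Let $\sigma_0$ be the identity substitution, and let $\sigma_j$ be $\sigma_{j-1}$ followed by $[\theta_j/X_j]$. Then $f_j\sigma_{j-1}$ is the body of $\theta_j$, and $f_0\sigma_m=\phi$. We define one game for each $0\le j\le m$, in which $X_{j+1},\dots,X_m$ are treated as propositions.

\begin{definition}[Types and threads]
Let $\Gamma\subseteq\Phi$ be equipped with a choice of one disjunct for each of its disjunctions. Its \emph{local steps} at level $j$ lead from a conjunction in $\Gamma$ to either conjunct, from a disjunction to the chosen disjunct, and from $X_i$ to $f_i$ if $i\le j$. A cycle or infinite path of formulas is \emph{bad} if the $X_i$ of highest index that it visits (infinitely often) is bound by $\mu$. We call $\Gamma$ a \emph{$j$-type} if it is closed under local steps and has no bad cycle of local steps. We write $\at_j(\Gamma)$ for the conjunction of all constants and literals in $\Gamma$ other than $X_1,\dots,X_j$.

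The \emph{directions} of $\Gamma$ are the actions $a\in A$ and the formulas $\dia a\psi\in\Gamma$. For a direction $d$ we put $\heartsuit_d=[a]$ in the first case and $\heartsuit_d=\dia a$ in the second. The \emph{modal steps} in direction $d$ lead from each $[a]\chi\in\Gamma$ to $\chi$, and in the second case also from $d$ to $\psi$. We write $\Gamma/d$ for the set of their targets.

A \emph{thread} of a word $(\Gamma_0,d_0)(\Gamma_1,d_1)\dots$ is an infinite path through pairs $(\psi,i)$ with $\psi\in\Gamma_i$. It may start anywhere, and moves by local steps of $\Gamma_i$ or, increasing $i$ by one, by modal steps in direction $d_i$.
\end{definition}

\noindent Let $L_j$ be the set of words over $j$-types and their directions that have no bad thread. A bad thread takes infinitely many modal steps, so membership in $L_j$ does not depend on finite prefixes. A B\"uchi automaton with $O(n^2)$ states recognizes the complement of $L_j$ by guessing a thread and its dominant variable. Hence $L_j$ is recognized by a complete deterministic parity automaton with $2^{O(n^2\log n)}$ states and $O(n^2)$ priorities. We keep only its reachable states, so it accepts $L_j$ from \emph{every} state. We write $q_0$, $\delta$ and $\alpha$ for its initial state, transition function and priority function, leaving $j$ implicit.

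\begin{definition}[Game systems]
The system $\Sys_j$ has the states $(S,q)$, where $S\subseteq\Phi$ and $q$ is a state of the automaton for $L_j$. Even priorities have type $\nu$ and odd ones type $\mu$. Its right-hand sides are
\[
F(S,q)=\bigvee_{\Gamma\supseteq S}\Bigl(\at_j(\Gamma)\wedge\bigwedge_d\heartsuit_d\,U^{\alpha(q,(\Gamma,d))}\bigl(\Gamma/d,\ \delta(q,(\Gamma,d))\bigr)\Bigr),
\]
where $\Gamma$ ranges over $j$-types and $d$ over the directions of $\Gamma$. We say that $(\Gamma,d)$ \emph{moves} $(S,q)$ to the displayed state, with the displayed priority. For $\psi\in\Phi$, let $N^j_\psi$ be the component of the solution at $(\{\psi\},q_0)$.
\end{definition}

\noindent The variables $X_1,\dots,X_j$ are not free in $N^j_\psi$, and the other $X_i$ occur positively. We first settle the two extreme levels.

\begin{lemma}\label{lem:base}
For all $\psi\in\Phi$ we can derive $\psi\le N^0_\psi$.
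\end{lemma}

\begin{proof}
Use a single slot, with the dual of $\Sys_0$. The vertices are the states $(S,q)$ with side formula $\bigwedge S$, and the edges are all moves, marked with their priorities. Propositional reasoning gives $\bigwedge S\le\bigvee_{\Gamma\supseteq S}\bigwedge\Gamma$, and modal reasoning gives $\bigwedge\Gamma\le\heartsuit_d\bigwedge(\Gamma/d)$. So if all edges leaving $(S,q)$ are refuted for $Z$, then $\bigwedge S\le F[\neg Z](S,q)$. This is local soundness. There are no threads at level $0$, so all runs of the automaton are accepting, and the graph is progressive. Apply Lemma~\ref{lem:slots}.\qed
\end{proof}

\begin{lemma}\label{lem:top}
If $\phi$ is unsatisfiable, then $N^m_{f_0}$ can be refuted.
\end{lemma}

\begin{proof}
Consider the following parity game. At $(S,q)$, Eloise picks an $m$-type $\Gamma\supseteq S$ with $\at_m(\Gamma)$ consistent. Abelard picks a direction $d$ of the form $\dia a\psi$, and the move $(\Gamma,d)$ is taken. A player who is stuck loses.

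Suppose that Eloise wins from $(\{f_0\},q_0)$. The finite plays that follow her strategy and end in a type form a tree, with one $a$-successor for each formula $\dia a\psi$ in the last type. Make a free variable of $\phi$ true at a node if it belongs to that type. The chosen disjuncts and these successors define a strategy in the evaluation game for $\phi$ that stays within the types. It wins finite plays by consistency. Its infinite plays either remain in one type or are threads of a word in $L_m$, so they are not bad. Hence $\phi$ is satisfiable.

So Abelard wins from $(\{f_0\},q_0)$. Fix a positional strategy that wins on his whole winning region, and use a single slot with $\Sys_m$. The vertices are the states in that region. Each choice $\Gamma$ of Eloise yields one edge $e$, given by Abelard's answer. Every disjunct of $F[Z](S,q)$ is propositionally inconsistent or has a conjunct equivalent to $\dia aZ(e)$ for such an edge, so the graph is locally sound. It is progressive since the strategy wins. Apply Lemma~\ref{lem:slots}.\qed
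\end{proof}

\subsection{Merging Runs}

To pass from level $j-1$ to level $j$, we start a new run whenever an existing one asks for $X_j$. This may happen infinitely often. We keep the number of runs below $n+1$ by discarding every run whose obligations are covered by older ones.

\begin{lemma}\label{lem:merge}
Let $1\le j\le m$. Put $h=j$ if $X_j$ is bound by $\mu$, and $h=j-1$ otherwise. If $\zeta\le N^h_{f_j}[\zeta/X_j]$, then we can derive
\[
N^{j-1}_\psi[\zeta/X_j]\le N^j_\psi\qquad\text{for all $\psi\in\Phi$.}
\]
\end{lemma}

\begin{proof}
We use \emph{helper} slots $1,\dots,n$ with the system $\Sys_h[\zeta/X_j]$, a \emph{main} slot $\omega$ with $\Sys_{j-1}[\zeta/X_j]$, and a \emph{goal} slot with the dual of $\Sys_j$. Helpers have level $h$ and the main slot has level $j-1$. We order $\omega$ after all numbers. All side formulas are $\top$.

\smallskip
\emph{Vertices.} A vertex consists of helper states $(S_1,q_1),\dots,(S_l,q_l)$, a main state $(S_\omega,q_\omega)$ and a goal state $(S,q)$. We require that $S=S_1\cup\dots\cup S_l\cup S_\omega$, and that each helper contains a formula not contained in any earlier helper. Thus $l\le n$.

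\smallskip
\emph{Edges.} There is one edge for each way of making the following choices.
\begin{enumerate}
\item For $t=1,\dots,l,\omega$, choose a type $\Gamma_t\supseteq S_t$ of the level of $t$. If one of the types of level $j-1$ contains $X_j$, add a helper $l+1$ in state $(\{f_j\},q_0)$ and choose an $h$-type $\Gamma_{l+1}\ni f_j$.
\item Put $\Gamma=\bigcup_t\Gamma_t$. The \emph{owner} of $\chi\in\Gamma$ is the least $t$ with $\chi\in\Gamma_t$. Resolve each disjunction in $\Gamma$ as its owner does.
\item Choose a direction $d$ of $\Gamma$, with action $a$. If $d$ is a formula and $t$ is its owner, put $d_t=d$. In all other cases put $d_t=a$. Then $\Gamma/d=\bigcup_t\Gamma_t/d_t$.
\item Move each $(S_t,q_t)$ by $(\Gamma_t,d_t)$, and the goal state by $(\Gamma,d)$. Delete every helper whose new set is contained in the union of the new sets of the earlier helpers, and close the gaps in the list.
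\end{enumerate}
The main and goal slots are marked with the priorities of their moves. So is a helper slot $t\le l$ if no helper with index at most $t$ was deleted. All other occupied slots are reset.

\smallskip
\emph{Owners.} The set $\Gamma$ is closed under the local steps at level $j$; for the step from $X_j$ to $f_j$ this is ensured by choice~1. Every other local or modal step of $(\Gamma,d)$ is also a step of $(\Gamma_t,d_t)$, where $t$ owns its source. So the owner does not increase along such a step. In a modal step, a helper owner $t$ strictly decreases if a helper with index at most $t$ is deleted.

Now consider the step from $X_j$ to $f_j$. If $X_j$ is bound by $\nu$, a bad cycle never takes this step and a bad thread takes it finitely often. If $X_j$ is bound by $\mu$, there are two cases. Either a helper owns $X_j$, and the step belongs to that helper since $h=j$. Or $\omega$ owns $X_j$, and the owner strictly decreases since $f_j\in\Gamma_{l+1}$.

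It follows that a bad cycle in $\Gamma$ would have a constant owner $t$ and be a bad cycle in $\Gamma_t$. So $\Gamma$ is a $j$-type, as required for the move of the goal state.

\smallskip
\emph{Progress.} Take an infinite path. If the word read by the goal slot lies in $L_j$, then the goal slot witnesses progress, because its types are dualized. Otherwise that word has a bad thread. By the above, the thread eventually has a constant owner $t$ and uses only steps of $t$. If $t$ is a helper, no helper with index at most $t$ is deleted from then on. In either case slot $t$ is eventually always occupied and never reset. Its automaton reads a word with a bad thread and therefore rejects, so $t$ witnesses progress.

\smallskip
\emph{Local soundness.} Suppose that all edges leaving a vertex are refuted for $Z$. Assume the conjuncts $F_t[Z_t](S_t,q_t)$ for $t=1,\dots,l,\omega$, and distinguish cases according to their disjuncts $\Gamma_t$. If a type of level $j-1$ contains $X_j$, then $\zeta$ holds, and hence so does $N^h_{f_j}[\zeta/X_j]$. We unfold this formula by~\eqref{eq:unfold} and distinguish cases according to $\Gamma_{l+1}$.

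In every case $\at_j(\Gamma)$ holds. Let $d$ be a direction of $\Gamma$, and let $e$ be the resulting edge. The modalities $\heartsuit_{d_t}$ are all $[a]$, except for exactly one $\dia a$ when $d$ is a formula. So the corresponding conjuncts yield $\heartsuit_d$ applied to the conjunction of their arguments. In that conjunction, drop the deleted helpers and weaken the shifted ones using $Z_t^p\le Y_t$; recall that all helpers have the same solution. What remains is $Z(e)$ without its goal conjunct, and so implies the negation of that conjunct.

Doing this for all $d$ gives the disjunct for $\Gamma$ in $F[\neg Z_{\mathrm{goal}}](S,q)$, where $F$ belongs to $\Sys_j$. This formula is the negation of the goal conjunct of the vertex.

\smallskip
Finally, apply Lemma~\ref{lem:slots} at the vertex without helpers whose main and goal states are $(\{\psi\},q_0)$.\qed
\end{proof}

\subsection{The Upper Bounds}

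\begin{theorem}\label{thm:upper}
Every valid formula of length $n$ has a $\Koz$-proof of size $2^{O(n^3\log n)}$ and a $\Koz$-proof of length $2^{2^{O(n^4\log n)}}$.
\end{theorem}

\begin{proof}
Let $\phi$ be the negation of the formula. We derive $\psi\sigma_j\le N^j_\psi$ for all $\psi\in\Phi$ by induction on $j$. The case $j=0$ is Lemma~\ref{lem:base}. For $j>0$, the induction hypothesis and (Sub) give
\begin{equation}\label{eq:ih}
\psi\sigma_{j-1}[\zeta/X_j]\le N^{j-1}_\psi[\zeta/X_j]\qquad\text{for any formula $\zeta$.}
\end{equation}

Suppose that $X_j$ is bound by $\nu$, and take $\zeta=\theta_j$. Then
\[
\zeta\le f_j\sigma_{j-1}[\zeta/X_j]\le N^{j-1}_{f_j}[\zeta/X_j].
\]
So Lemma~\ref{lem:merge} applies, and with~\eqref{eq:ih} it gives $\psi\sigma_j\le N^j_\psi$.

Suppose that $X_j$ is bound by $\mu$, and take $\zeta=N^j_{f_j}$. Since $X_j$ is not free in $\zeta$, the hypothesis of Lemma~\ref{lem:merge} is trivial. Hence
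\[
f_j\sigma_{j-1}[\zeta/X_j]\le N^{j-1}_{f_j}[\zeta/X_j]\le\zeta,
\]
and (Ind) gives $\theta_j\le\zeta$. By~\eqref{eq:ih}, (M) and Lemma~\ref{lem:merge},
\[
\psi\sigma_j\le N_\psi^{j-1}[\theta_j/X_j]\le N_\psi^{j-1}[\zeta/X_j]\le N^j_\psi .
\]

For $j=m$ we obtain $\phi\le N^m_{f_0}$, and Lemma~\ref{lem:top} refutes $\phi$.

It remains to count. The systems $\Sys_j$ have weight $s=2^{O(n^2\log n)}$ and $O(n^2)$ priorities. Call a quantity \emph{small} if it is $2^{O(n^3\log n)}$. We have used Lemma~\ref{lem:slots} on $m+2$ graphs. Each has at most $n+2$ slots and $2^{O(n^2)}$ edges per vertex, and so is small. Each use of local soundness is a distinction of $2^{O(n^2)}$ cases followed by basic modal reasoning. The formulas $\zeta$ are subformulas of $\phi$ or components of templates, and the formulas $\psi\sigma_j$ have size and depth $O(n^2)$.

Altogether there is a small number of steps, counting (M), (F) and (I) as one step each. Their formulas arise in a small number of rounds of substitution into templates and into fixpoint-free formulas of small length. With Lemma~\ref{lem:bekic}(a), each round and each line adds a small amount to the size, so the size is small. With Lemma~\ref{lem:bekic}(b), each round adds at most $s^{O(n^2)}$ to the depth. So all lines have depth $2^{O(n^4\log n)}$, and both their number and their lengths are at most exponential in this bound.\qed
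\end{proof}

\section{Formulas without Short Proofs}\label{sec:lower}

\subsection{The Formulas}

Fix $r\ge1$, put $\Sigma=\{0,1\}^2$, and write $t=(t_0,t_1)$ for $t\in\Sigma$. Our formulas describe two \emph{sides} $e\in\{0,1\}$, each holding a queue $w\in\Sigma^r$ and a \emph{choice bit} $b$. An action $(s,t)\in\Sigma^2$ pops $s$ and pushes $t$. Side $e$ follows this action if $s=w_1$ and $t_e=b$. Two sides with equal queues can therefore always move together, and we make them contradict each other when they stop.

The bits are not stored in propositions. Instead, the values $0$ and $1$ are expressed by pointers to side $0$ and side $1$ with the all-zero queue $o$. That a bit has only one value thus depends on the very statement to be proved.

We use further actions $d_{e,i}$ for $0\le i\le 2r$, propositions $\halt$ and $\sgn$, and variables $X_0,X_1,A_0,A_1$. Put $\sgn^0=\sgn$ and $\sgn^1=\neg\sgn$. Define formulas for bits, queue cells, queues and steps by
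\begin{gather*}
B^0_{e,i}=\halt\vee\dia{d_{e,i}}A_0,\qquad B^1_{e,i}=\halt\vee[d_{e,i}]A_1,\\
L^u_{e,i}=B^{u_0}_{e,2i-1}\wedge B^{u_1}_{e,2i}\quad(u\in\Sigma),\qquad
L_e^w=\bigwedge_{1\le i\le r}L^{w_i}_{e,i}\quad(w\in\Sigma^r),\\
M_e^{s,t}=\dia{s,t}\top\wedge[s,t](X_e\wedge L^t_{e,r})\wedge\bigwedge_{1<i\le r}\ \bigvee_{u\in\Sigma}\bigl(L^u_{e,i}\wedge[s,t]L^u_{e,i-1}\bigr).
\end{gather*}
Consider the four least fixpoint equations
\begin{equation}\label{eq:hard}
\begin{aligned}
X_e&=(\halt\wedge\sgn^e)\vee\Bigl(\neg\halt\wedge\bigvee_{s\in\Sigma,\,b\in\{0,1\}}\bigl(L^s_{e,1}\wedge B^b_{e,0}\wedge\bigwedge_{t:\,t_e=b}M_e^{s,t}\bigr)\Bigr),\\
A_e&=X_e\wedge L_e^o .
\end{aligned}
\end{equation}
Eliminating the variables one by one, as in the proof of Lemma~\ref{lem:bekic}(a), gives fixpoint formulas $\hat X_e,\hat A_e$ that unfold to the corresponding instances of the right-hand sides. Each of the four eliminations at most squares the length. So
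\[
\vartheta_r=\neg(\hat A_0\wedge\hat A_1)
\]
has length $r^{O(1)}$, and all its fixpoints are of the same type.

\begin{lemma}\label{lem:valid}
The formula $\vartheta_r$ is valid.
\end{lemma}

\begin{proof}
It suffices to consider finite structures, where the least solution of~\eqref{eq:hard} is reached by finitely many iterations from the empty sets. We show that at every stage
\[
X_0\wedge X_1\wedge L_0^w\wedge L_1^w\text{ is empty for all $w\in\Sigma^r$.}
\]
Assume this for one stage, and use primes for the next one. The case $w=o$ shows that $A_0'$ and $A_1'$ are disjoint.

Suppose that a state satisfies the primed formula for $w$. It cannot satisfy $\halt$, as $\sgn^0$ and $\sgn^1$ are contradictory. So each primed bit has at most one value there. Since the stages increase, every unprimed $L^u_{e,i}$ true at this state has $u=w_i$. By~\eqref{eq:hard}, there are thus bits $b_0,b_1$ such that $M_0^{s,t}$ and $M_1^{s,t}$ hold for $s=w_1$ and $t=(b_0,b_1)$. An $(s,t)$-successor exists, and it satisfies the unprimed formula for $w_2\dots w_rt$, a contradiction.\qed
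\end{proof}

\subsection{A Nonstandard Algebra}

A \emph{kind} is a triple $\kappa=(e,w,b)\in K=\{0,1\}\times\Sigma^r\times\{0,1\}$. Its bit $0$ is $b$, and its bits $2i-1$ and $2i$ are the components of $w_i$. Write $[e,w]=\{(e,w,0),(e,w,1)\}$. For an action $c$, define the nonempty set
\[
\suc_c(e,w,b)=\begin{cases}
[e,w_2\dots w_rt]&\text{if $c=(w_1,t)$ and $t_e=b$,}\\
[0,o]\cup\{\infty\}&\text{if $c=d_{e,i}$ and bit $i$ is $0$,}\\
[1,o]&\text{if $c=d_{e,i}$ and bit $i$ is $1$,}\\
\{\infty\}&\text{otherwise.}
\end{cases}
\]
A \emph{world} is a pair $(\ell,\kappa)\in\mathbb N\times K$, where $\ell$ is its \emph{level}. Let $\BB$ be the Boolean algebra of finite and cofinite sets of worlds. For $P\in\BB$, put $(\ell,\kappa)\in\dia cP$ if
\begin{itemize}
\item $\ell>0$ and $(\ell-1,\lambda)\in P$ for some kind $\lambda\in\suc_c(\kappa)$, or
\item $\infty\in\suc_c(\kappa)$ and $P$ is cofinite.
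\end{itemize}
This operator preserves finite unions, including the empty one. Both it and its dual $[c]$ map finite sets to finite sets and cofinite sets to cofinite sets.

We interpret $\mu$ and $\nu$ as least prefixpoints and greatest postfixpoints \emph{within} $\BB$. These need not exist, but they are fixpoints when they do. A formula is \emph{total} if all its subformulas have a value under every valuation in $\BB$. Totality is preserved by negation, substitution and unfolding.

\begin{lemma}\label{lem:nontotal}
Every $\Koz$-proof of $\vartheta_r$ has a line that is not total.
\end{lemma}

\begin{proof}
Suppose that all lines are total. By induction on the proof, each of them holds at all worlds under all valuations. Interpret $\halt$ as level $0$, and $\sgn$ as the set of worlds of level $0$ and side $0$. The values of $\hat X_e,\hat A_e$ solve~\eqref{eq:hard}.

Every world of side $e$ satisfies $\hat X_e$ and the formulas $B^z_{e,i}$ for its own bits $z$, and hence also $\hat A_e$ if its queue is $o$. At level $0$ this is due to $\halt$, and the step to the next level is immediate from the definition of $\suc$. So $\hat A_0$ and $\hat A_1$ are infinite. They are therefore cofinite and intersect, which falsifies $\vartheta_r$.\qed
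\end{proof}

\subsection{Formulas That Are Not Total}

Fix a formula that is not total, and a minimal non-total subformula of it. After negating if necessary, this subformula is $\mu X.\chi$ with $\chi$ total. Fix a valuation under which the map $P\mapsto\chi(P)$ has no least prefixpoint in $\BB$.

The iterates $P_i=\chi^i(\emptyset)$ lie below all prefixpoints and never become stationary. So they are finite, and their union is infinite. Consequently all prefixpoints are cofinite. Their intersection has infinite complement, since otherwise it would be the least prefixpoint.

The \emph{syntax graph} of $\mu X.\chi$ is its syntax tree, directed downwards, with an extra edge from each bound variable occurrence to its binder. For a node $\xi$ and $P\in\BB$, let $\xi(P)$ be the value of $\xi$ when $X$ denotes $P$ and every other bound variable denotes the value of its binder. For the root, put $\xi(P)=P$. These maps are monotone, so the sets
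\[
T_\xi=\bigcup_i\xi(P_i),\qquad
\bar T_\xi=\bigcup\{\neg\xi(R)\mid R\in\BB,\ \chi(R)\subseteq R\}
\]
are disjoint.

\begin{definition}[Separation]
A node $\xi$ \emph{separates} a pair $(\kappa,\lambda)$ of kinds if $T_\xi$ contains infinitely many worlds of kind $\kappa$ and $\bar T_\xi$ contains infinitely many worlds of kind $\lambda$.
\end{definition}

\noindent The root separates some pair. The pairs separated by any one node form a Cartesian product.

\begin{lemma}\label{lem:step}
If $\xi$ separates $(\kappa,\lambda)$, then there is a path from $\xi$ to a node $\dia c\xi'$ or $[c]\xi'$ such that:
\begin{enumerate}
\item all nodes on the path separate $(\kappa,\lambda)$;
\item both $\suc_c(\kappa)$ and $\suc_c(\lambda)$ contain kinds, and at most one contains $\infty$;
\item for each $z\in\{0,1\}$, the node $\xi'$ separates a pair in $\suc_c(\kappa)\times\suc_c(\lambda)$ whose choice bits have sum $z$ modulo $2$.
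\end{enumerate}
\end{lemma}

\begin{proof}
We first show a descent property. Let a total formula $\psi$ hold at a world $x$ under a valuation $\rho$, and fail at a world $y$ under $\rho'$. Then there is a downward path from $\psi$ to a modal formula, a constant or a literal \emph{free in $\psi$}, all of whose formulas hold at $x$ under $\rho$ and fail at $y$ under $\rho'$. Here bound variables denote the values of their binders.

The proof is by induction on $\psi$, and only fixpoints need an argument. Let $\psi=\mu V.\psi'$ have the values $Q$ under $\rho$ and $Q'$ under $\rho'$. Then $\psi'$ holds at $x$ under $\rho[V\mapsto Q\setminus\{x\}]$, because otherwise $Q\setminus\{x\}$ would be a prefixpoint. It fails at $y$ under $\rho'[V\mapsto Q']$. The path given by the induction hypothesis cannot end in $V$. By monotonicity, its formulas still hold at $x$ when $V$ denotes $Q$. The case of $\nu$ is dual.

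Now choose $x\in T_\xi$ of kind $\kappa$ and $y\in\bar T_\xi$ of kind $\lambda$. Take their levels so high that every node $\zeta$ with $x\in T_\zeta$ and $y\in\bar T_\zeta$ separates $(\kappa,\lambda)$. Let $x\in\xi(P_i)$ and $y\notin\xi(R)$ for a prefixpoint $R$, and descend from $\xi$. Constants and literals free in $\mu X.\chi$ have a fixed value in $\BB$, so they separate nothing. Hence we reach a modal node or a variable bound strictly above the starting node.

In the latter case, move to the binder. If it is not the root, descend again from there. If it is the root, then $i>0$, $x\in\chi(P_{i-1})$ and $y\notin\chi(R)$, and we continue from $\chi$ with $i-1$. Each repetition decreases $i$ or starts higher in the tree. So we reach a modal node, and item~1 holds.

The modalities preserve finiteness and cofiniteness, and this node separates a pair. So all sets $\xi'(P_i)$ are finite, and $\xi'(R)$ is cofinite for all prefixpoints $R$. Suppose that the node is $\dia c\xi'$. The definition of $\dia c$ shows that some kind in $\suc_c(\kappa)$ occurs infinitely often in $T_{\xi'}$. It also shows that $\infty\notin\suc_c(\lambda)$, and that \emph{both} kinds in $\suc_c(\lambda)$ occur infinitely often in $\bar T_{\xi'}$. This gives items~2 and~3. For $[c]\xi'$ the roles of $\kappa$ and $\lambda$ are exchanged.\qed
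\end{proof}

\begin{lemma}\label{lem:pairs}
Some node separates two kinds of opposite sides. Whenever a node does so, the two kinds have the same queue.
\end{lemma}

\begin{proof}
Suppose that all separated pairs have equal sides. By Lemma~\ref{lem:step}, some separated pair has distinct choice bits. Apply the lemma to any such pair. By item~2, the action is not of the form $(s,t)$, so it is some $d_{e,i}$. The successors have equal sides, so the two kinds agree on bit $i$, and by item~2 this bit is $1$. By item~3, the kinds $(1,o,0)$ and $(1,o,1)$ are then separated in some order. These have distinct choice bits but no common bit $1$, contradicting what we have just shown.

Now take a separated pair with opposite sides and different queues, such that the first difference is as early as possible. No action $d_{e,i}$ satisfies item~2 for this pair. So the action is some $(s,t)$, and both queues start with $s$. Item~3 yields a separated pair whose queues differ earlier, a contradiction.\qed
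\end{proof}

\begin{theorem}\label{thm:lower}
The formula $\vartheta_r$ is valid and has length $r^{O(1)}$. Every $\Koz$-proof of it contains a line of size at least $g$ and length at least $2^{g-1}$, where $g=\lceil 2^r/(4r+4)\rceil$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:valid} and~\ref{lem:nontotal}, it suffices to bound the size and length of the non-total formula fixed above.

\smallskip
\emph{Lifting the de Bruijn graph.} Let $\mathcal D$ be the graph on $\{0,1\}^r$ with the edges $u\to u_2\dots u_rz$ for $z\in\{0,1\}$. By Lemma~\ref{lem:pairs}, we can fix $e$ such that some node separates a pair of the form
\[
\bigl((e,w,b),\,(1-e,w,b')\bigr).
\]
A node that does so determines $w$, by the same lemma and since its pairs form a product. Its \emph{label} is the vertex of $\mathcal D$ obtained by adding the two bits of each letter of $w$ modulo $2$. Call the node \emph{full} if it separates such pairs for both values of $b+b'$ modulo $2$.

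For the displayed pair, the only action allowed by Lemma~\ref{lem:step} is $(w_1,t)$ with $t_e=b$ and $t_{1-e}=b'$. Hence full nodes exist. Moreover, for every full node with label $u$ and every edge $u\to u'$ of $\mathcal D$, there is a path from that node, through nodes labelled $u$, to a full node labelled $u'$. Fix one such path and call it the \emph{lift} of the edge at that node.

\smallskip
\emph{Large components.} Let $C$ be a set of fewer than $g$ vertices of $\mathcal D$. Then $\mathcal D-C$ has a strongly connected component $D(C)$ with more than $2^{r-1}$ vertices. To see this, connect $u$ to $v$ by the walk through the factors of length $r$ of the word $uv$. A given vertex occurs at a given position in $2^r$ of these $4^r$ walks. So at most $(r+1)|C|2^r<4^r/4$ walks meet $C$. Thus more than half of all pairs $(u,v)$ are connected in both directions, and the claim follows by averaging over $u$. Any two of the sets $D(C)$ intersect, so $C\subseteq C'$ implies $D(C')\subseteq D(C)$.

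\smallskip
\emph{A descending chain.} We construct strongly connected subgraphs
\[
H_0\supseteq H_1\supseteq\dots\supseteq H_{g-1}
\]
of the syntax graph, each with at least one edge, such that $H_{i+1}$ avoids a node of $H_i$ that we may choose freely. Let $C_i$ consist of the labels of the first $i$ chosen nodes. Let $N_i$ be a minimal nonempty set of full nodes with labels in $D(C_i)$ that is closed under lifts of edges inside $D(C_i)$, subject to $N_i\subseteq N_{i-1}$ if $i>0$. Let $H_i$ be the union of these lifts. It is strongly connected by minimality, and it contains no label from $C_i$.

Since $D(C_i)$ is strongly connected, each of its vertices labels a node of $N_i$. So the nodes of $N_i$ with labels in $D(C_{i+1})$ form a nonempty set closed under the relevant lifts, and $N_{i+1}$ exists.

\smallskip
\emph{Length.} Edges of the syntax graph lead to children or ancestors, so a subtree can be entered only through its root. The nodes of a strongly connected subgraph therefore form a connected part of the syntax tree. Every finite tree has a node whose removal leaves components with at most half of the nodes each. Choosing this node in each $H_i$, we find that $H_{i+1}$ has at most half as many nodes as $H_i$. Thus $H_0$ has at least $2^{g-1}$ nodes.

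\smallskip
\emph{Size.} Now choose instead the topmost node $\beta_i$ of each $H_i$, which is a binder. The \emph{expansion} of a node is obtained by recursively replacing the variables bound above it by their binders; it belongs to the closure of the whole formula. There is a path from $\beta_{i+1}$ to $\beta_i$ within the subtree of $\beta_i$. So the variable of $\beta_i$ occurs free in $\beta_{i+1}$ once the variables bound in between have been replaced. The expansion of $\beta_{i+1}$ therefore properly contains that of $\beta_i$, and we obtain $g$ distinct members of the closure.\qed
\end{proof}

\begin{corollary}
In the worst case over valid formulas of length at most $n$, the least size of a $\Koz$-proof is $2^{n^{\Theta(1)}}$ and the least length is $2^{2^{n^{\Theta(1)}}}$. Both statements also hold for alternation-free formulas.
\end{corollary}

\noindent The game of Lemma~\ref{lem:top} for $\neg\vartheta_r$ has $2^{r^{O(1)}}$ positions, so we also obtain the following.

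\begin{corollary}
Abelard's winning strategies in satisfiability games cannot be translated into $\Koz$-proofs whose length is polynomial, or even quasipolynomial, in the size of the game.
\end{corollary}

\section{Conclusion}

Kozen's axiomatization has proofs of exponential size and of doubly exponential length, and neither exponential can be removed. Lists of runs ordered by age, which suffice for deciding weakly aconjunctive formulas, also suffice to connect the successive games of an arbitrary formula inside the proof system. The second exponential in the length comes from the syntax: some proofs must contain a formula that represents a highly connected graph of exponential size by a tree with back edges.

Three questions remain open. The polynomials in our upper and lower bounds do not match. The formulas $\vartheta_r$ use a number of actions that grows with $r$. Finally, the exponential bound on size relies on the substitution rule, and we do not know whether it holds without it.

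\begin{thebibliography}{99}

\bibitem{AL} B.~Afshari and G.~E. Leigh. Cut-free completeness for modal mu-calculus. In \emph{LICS 2017}. IEEE, 2017.

\bibitem{ALM} B.~Afshari, G.~E. Leigh, and G.~Men\'endez Turata. Demystifying $\mu$. \emph{Fundam.\ Inform.}, 194(2), 2025.

\bibitem{AN} A.~Arnold and D.~Niwi\'nski. \emph{Rudiments of $\mu$-Calculus}. Elsevier, 2001.

\bibitem{BRV} P.~Blackburn, M.~de Rijke, and Y.~Venema. \emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem{Doumane} A.~Doumane. Constructive completeness for the linear-time $\mu$-calculus. In \emph{LICS 2017}. IEEE, 2017.

\bibitem{EJ91} E.~A. Emerson and C.~Jutla. Tree automata, mu-calculus and determinacy. In \emph{FOCS 1991}, pp.~368--377. IEEE, 1991.

\bibitem{EJ99} E.~A. Emerson and C.~Jutla. The complexity of tree automata and logics of programs. \emph{SIAM J.\ Comput.}, 29:132--158, 1999.

\bibitem{ESV} S.~Enqvist, F.~Seifan, and Y.~Venema. Completeness for the modal $\mu$-calculus: Separating the combinatorics from the dynamics. \emph{Theor.\ Comput.\ Sci.}, 727:37--100, 2018.

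\bibitem{EKRS} J.~Esparza, J.~K\v{r}et\'insk\'y, J.-F. Raskin, and S.~Sickert. From LTL and limit-deterministic B\"uchi automata to deterministic parity automata. In \emph{TACAS 2017}, vol.~10205 of \emph{LNCS}, pp.~426--442. Springer, 2017.

\bibitem{FL} O.~Friedmann and M.~Lange. Deciding the unguarded modal $\mu$-calculus. \emph{J.\ Appl.\ Non-Classical Log.}, 23:353--371, 2013.

\bibitem{GH} H.~Gruber and M.~Holzer. Finite automata, digraph connectivity, and regular expression size. In \emph{ICALP 2008}, \emph{LNCS}. Springer, 2008.

\bibitem{HSD} D.~Hausmann, L.~Schr\"oder, and H.-P. Deifel. Permutation games for the weakly aconjunctive $\mu$-calculus. In \emph{TACAS 2018}, \emph{LNCS}. Springer, 2018. arXiv:1710.08996.

\bibitem{Hrubes} P.~Hrube\v{s}. Lower bounds for modal logics. \emph{J.\ Symb.\ Log.}, 72:941--958, 2007.

\bibitem{Jerabek} E.~Je\v{r}\'abek. Substitution Frege and extended Frege proof systems in non-classical logics. \emph{Ann.\ Pure Appl.\ Log.}, 159:1--48, 2009.

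\bibitem{KW} M.~Karchmer and A.~Wigderson. Monotone circuits for connectivity require super-logarithmic depth. \emph{SIAM J.\ Discrete Math.}, 3:255--265, 1990.

\bibitem{Kloibhofer} J.~Kloibhofer. A note on the incompleteness of Afshari \& Leigh's system Clo. arXiv:2307.06846, 2023.

\bibitem{Kozen83} D.~Kozen. Results on the propositional $\mu$-calculus. \emph{Theor.\ Comput.\ Sci.}, 27:333--354, 1983.

\bibitem{Kozen88} D.~Kozen. A finite model theorem for the propositional $\mu$-calculus. \emph{Stud.\ Log.}, 47:233--241, 1988.

\bibitem{KMV} C.~Kupke, J.~Marti, and Y.~Venema. Size matters in the modal $\mu$-calculus. arXiv:2010.14430, 2020.

\bibitem{McN} R.~McNaughton. The loop complexity of pure-group events. \emph{Inf.\ Control}, 11:167--176, 1967.

\bibitem{NW} D.~Niwi\'nski and I.~Walukiewicz. Games for the $\mu$-calculus. \emph{Theor.\ Comput.\ Sci.}, 163:99--116, 1996.

\bibitem{Piterman} N.~Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. \emph{Log.\ Meth.\ Comput.\ Sci.}, 3, 2007.

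\bibitem{Safra} S.~Safra. On the complexity of $\omega$-automata. In \emph{FOCS 1988}, pp.~319--327. IEEE, 1988.

\bibitem{Tamura} K.~Tamura. Tableau consequence under positive contexts: A reconstruction of Walukiewicz's completeness proof. arXiv:2611.30009, 2026.

\bibitem{Wal} I.~Walukiewicz. Completeness of Kozen's axiomatisation of the propositional $\mu$-calculus. \emph{Inf.\ Comput.}, 157:142--182, 2000.

\end{thebibliography}

\appendix

\section{Omitted Proofs}

\subsection*{Proof of Lemma~\ref{lem:bekic}}

\emph{Monotonicity.} Induction over the syntax tree would be too expensive for~(a), so we use (Sub). Let $\mathcal P$ consist of the variables $U^p(y)$ and the parameters that occur only positively in $F$. Take a fresh copy $X'$ of each $X\in\mathcal P$, and let $\chi'$ be $\chi$ with these free variables primed. Put
\[
H=\nu V.\ \bigwedge_{X\in\mathcal P}(X\to X')\wedge\bigwedge_a[a]V,
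\]
where $a$ ranges over the actions in $F$. Then $H\le[a]H$. Call $\chi$ \emph{certified} if $H\le(\chi\to\chi')$ has been derived.

Suppose that $K\le[a]K$ for all these $a$, and that $K\le(\alpha_X\to\beta_X)$ for all $X\in\mathcal P$. The dual of (Ind) gives $K\le H[\alpha/X,\beta/X']$. So for certified $\chi$, (Sub) yields
\begin{equation}\label{eq:mon}
K\le(\chi[\alpha]\to\chi[\beta]).
\end{equation}
The remaining parameters may be instantiated at the same time. For $K=\top$ this is monotonicity of $\chi$.

The constants and literals of $F$ are certified, and certification is preserved by Boolean and modal operators. By~\eqref{eq:mon} with $K=H$, it is preserved by substituting a certified formula for a variable in $\mathcal P$. It is also preserved by binders. For $\xi=\mu X.\chi$, apply~\eqref{eq:mon} with $K=H$, $\alpha_X=(H\to\xi')$ and $\beta_X=\xi'$, taking the variable itself and its copy in all other positions. With (Fix), this shows that $H\to\xi'$ is a prefixpoint of $\chi$, and (Ind) certifies $\xi$. For $\xi=\nu X.\chi$, take $\alpha_X=\xi$ and $\beta_X=H\wedge\xi$, which shows that $H\wedge\xi$ is a postfixpoint of $\chi'$.

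Thus a formula built by $N$ of these operations, where earlier results may be reused, is certified in $(Ns)^{O(1)}$ lines.

\smallskip
\emph{Simultaneous fixpoints.} By duality, assume $\eta_p=\mu$. Write $f_1,\dots,f_d$ for the components of $G^{p-1}$ and $X_1,\dots,X_d$ for those of $U^p$. It suffices to construct $G=G^p$ satisfying $f[G]\le G$ and (I). Indeed, monotonicity then gives $f[f[G]]\le f[G]$, and (I) gives $G\le f[G]$.

\smallskip
(a) Let $\tau_0$ be the identity, let $\tau_i$ be $\tau_{i-1}$ followed by $[\mu X_i.(f_i\tau_{i-1})/X_i]$, and put $G_i=X_i\tau_d$. Then $G_i$ is a $\mu$-formula that unfolds to $f_i[G]$, so $f[G]\le G$ by (Fix).

Given $f[I]\le I$, we show $X_l\tau_i[I]\le I_l$ for all $l$ by induction on $i$. The induction hypothesis and monotonicity give $f_i\tau_{i-1}[I]\le f_i[I]\le I_i$. Hence $X_i\tau_i[I]\le I_i$ by (Ind). Monotonicity of $X_l\tau_{i-1}$ in $X_i$ then gives
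\[
X_l\tau_i[I]\le X_l\tau_{i-1}[I]\le I_l .
\]

If a closed set of formulas contains $X$ and $\psi$ and is positive in $X$, then its image under $[\eta X.\psi/X]$ is again closed. So elimination does not increase size. All templates are built by $s^{O(1)}$ operations, and the bounds follow.

\smallskip
(b) For $J\subseteq\{1,\dots,d\}$ define a tuple $\Theta^J$ by
\[
\Theta^J_i=\mu X_i.\,f_i[\Theta^{J\setminus\{i\}}]\quad(i\in J),\qquad \Theta^J_i=X_i\quad(i\notin J),
\]
and put $G=\Theta^{\{1,\dots,d\}}$. We prove two statements by induction on $|J|$.

First, if $f_i[I]\le I_i$ for all $i\in J$, then $\Theta^J[I]\le I$. For $i\in J$, the induction hypothesis gives $f_i[\Theta^{J\setminus\{i\}}][I]\le f_i[I]\le I_i$, and (Ind) applies.

Second, $f_i[\Theta^J]\le\Theta^J_i$ for $i\in J$. Put $I=\Theta^{J\setminus\{i\}}[\Theta^J_i/X_i]$. Then $f_l[I]\le I_l$ for all $l\in J$: for $l=i$ by (Fix), and otherwise by the induction hypothesis and (Sub). The first statement gives $\Theta^J=\Theta^J[I]\le I$. Hence
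\[
f_i[\Theta^J]\le f_i[I]\le I_i=\Theta^J_i .
\]

Passing from $G^{p-1}$ to $G^p$ multiplies the depth by $O(s)$. So all formulas involved have depth $s^{O(k+1)}$, and length at most exponential in this. The two statements use monotonicity $2^{O(s^2)}$ times, and the bounds follow.\qed

\end{document}
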